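# One Sample Suffices for Matroid Intersection Prophet Inequalities

Claude

*Autonomous unpublished manuscript*

## Abstract

We study prophet inequalities under $k$ matroid constraints when the algorithm sees only one sample from each distribution. With full knowledge of the distributions the best known ratio is $\Omega(1/k)$, and no ratio better than $O(\log k/k)$ is possible. The single-sample problem was recently settled for one matroid, but known techniques lose further powers of $k$ when several matroids interact.

We give a polynomial-time $\Omega(1/k)$-competitive single-sample algorithm for any $k$ matroids and any fixed arrival order. It extends to $k$-matchoids and to combinatorial auctions with bundles of size at most $k$. The algorithm has two parts: (i) a reduction that learns a nearly feasible set of candidates from the sample and selects among them by reversible updates, and (ii) a filter based on matroid union, which resolves contention while limiting how many candidates any new element can displace.

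## 1 Introduction

A prophet inequality compares an online algorithm with a prophet who knows all values in advance. The values are drawn independently and revealed one at a time, and each decision is final. An algorithm is *$c$-competitive* if it earns a $c$ fraction of the prophet's value in expectation. For a single choice the optimal ratio is $1/2$ [KS77].

Kleinberg and Weinberg [KW12] obtained $1/2$ for every matroid, and $1/(4k-2)$ for the intersection of $k$ matroids. Intersections matter because most allocation problems have several constraints at once; matchings, hypergraph matchings and multi-dimensional auctions [CHMS10] are examples. The dependence on $k$ is nearly optimal: Fotakis, Platanos and Tolias [FPT26] showed that no algorithm beats $O(\log k/k)$, even for partition matroids.

These algorithms need to know the distributions. Azar, Kleinberg and Weinberg [AKW14] asked what can be done with samples instead. For a general matroid, Fu, Lu, Tang, Wu, Wu and Zhang [FLT+24] achieved $1/4-\varepsilon$ with $O_\varepsilon(\log^4 n)$ samples. After Singla's proof of the matroid secretary conjecture [Sin26], Abdi et al. [ABH+26] achieved the optimal $1/2$ with one sample. For several matroids, two questions remain:

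1. *How many samples are needed to recover the full-information guarantee $\Omega(1/k)$?*
2. *How does the best single-sample ratio depend on $k$?*

The extension of [ABH+26] to $k$ matroids, given for the secretary problem, has ratio $1/(8k^2(k+1))$. For hypergraph matching, the greedy sample-and-price method of [KP09] gives $\Omega(1/k^2)$ in the secretary model. Marinkovic, Soto and Verdugo [MSV23] obtain $1/(k+1)$ from one sample for bundles of size $k$, but they require random arrivals.

We show that **one sample suffices for an $\Omega(1/k)$-competitive algorithm under any $k$ matroid constraints and any fixed arrival order.** This answers the first question. Together with [FPT26], it answers the second up to a factor $O(\log k)$. To our knowledge, this ratio was not known with any number of samples independent of the instance size, even for partition matroids.

Two obstacles stand in the way.

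- *The optimum is unstable.* The single-matroid algorithms maintain a greedy basis, which changes by at most one exchange when one value changes. In an intersection, one value can change the entire optimum. Using greedy in place of the optimum costs an extra factor $k$.
- *Each matroid may lose very little.* A union bound over $k$ matroids allows a loss of $O(1/k)$ in each. Valuable elements that never appear in the sample must also be protected. Online contention resolution schemes (OCRSs) provide such protection, but they need $\Omega(\log n)$ samples [FLT+24].

Our first contribution is a reduction that evaluates the optimum only on a frozen part of the sample, plus one element at a time (Section 3). Our second is a filter that protects all elements, seen or unseen, using one sample (Section 4).

We have not optimized the constant, and for $k=1$ it is far worse than $1/2$. Our arrival order is oblivious, as in [ABH+26], whereas [FLT+24] handle an almighty adversary.

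### 1.1 Further Related Works

With known distributions, the constant for intersections was improved in [FSZ16], and the ratio $1/(k+1)$ is known for partition matroids [CCF+22]. See [MNV26] for matchoids. Feldman, Svensson and Zenklusen [FSZ22] gave a framework for combining secretary algorithms for several matroids.

The sample complexity of matroid contention resolution is studied further in [FSZ26, DLN26]. For one matroid, a constant ratio from one sample against an almighty adversary appears in [Ope26]. Constant single-sample ratios are also known for a single item [RWW20], matchings [CDF+22, KNR22], XOS buyers [DKL+24] and subadditive buyers [CD26].

## 2 Preliminaries

**Prophet inequalities.** There are $n$ agents. Agent $i$ owns a finite set $E_i$ of elements, and these sets partition the ground set $E$. We are given matroids $M_j$ on subsets $U_j\subseteq E$, and each element lies in at most $k$ of the sets $U_j$. A set $S$ is *feasible* if it has at most one element of each agent and $S\cap U_j$ is independent in $M_j$ for every $j$.

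Agent $i$ has a value vector $v_i\in\mathbb R_{\ge0}^{E_i}$, drawn from a distribution $\mathcal D_i$ with finite mean. Different agents are independent, while the values of one agent may be correlated. The algorithm first receives one independent sample from each $\mathcal D_i$. The agents then arrive in an order that is fixed in advance and need not be known. When $v_i$ is revealed, the algorithm may irrevocably accept one element of $E_i$, subject to feasibility.

The usual matroid intersection problem has $|E_i|=1$ and $k$ matroids on $E$. For an auction with bundles of size at most $k$, let $E_i$ consist of the bundles of buyer $i$, and use one uniform matroid for each item.

**Matroids.** We write $r$ and $\operatorname{span}$ for the rank and span of the matroid under discussion. For $\lambda\ge0$, the *excess* of a set $A$ is
$$\operatorname{exc}_\lambda(A)=\max_{B\subseteq A}\big(|B|-\lambda\, r(B)\big).$$
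It is nondecreasing in $A$ and nonincreasing in $\lambda$. For every set $Z$,
$$|A\cap\operatorname{span}(Z)|\le \operatorname{exc}_\lambda(A)+\lambda\, r(Z).\tag{1}$$

We use the matroid union theorem [Sch03, Chapter 42]. For an integer $s\ge1$, the sets that can be partitioned into $s$ independent sets form a matroid, the *$s$-fold union*. The rank of $A$ in it is $|A|-\operatorname{exc}_s(A)$, and can be computed in polynomial time.

**The fractional optimum.** Fix the values and a set $T$ of agents. Let $\mathrm{LP}(T)$ be the maximum value of a vector $x\ge0$, supported on the elements of $T$, that satisfies
$$x(E_i)\le1\quad\text{for all } i,\qquad x(F)\le r_j(F)\quad\text{for all } j \text{ and } F\subseteq U_j .$$
Let $x^T$ be the lexicographically largest optimal solution. It can be found in polynomial time with independence oracles. We write $\mathrm{LP}=\mathrm{LP}([n])$, which is at least the prophet's value.

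## 3 Matroid Intersection Prophet Inequalities from a Single Sample

This section reduces the problem to constructing a filter with three properties. Section 4 constructs the filter. Together they prove our main theorem.

**Theorem 3.1.** *With one sample per agent, there is a polynomial-time online algorithm that always accepts a feasible set and, for every fixed arrival order, earns expected value at least*
$$\frac{10^{-6}}{k}\cdot\mathbf E[\mathrm{LP}].$$
*In particular, it is $\Omega(1/k)$-competitive.*

### 3.1 Overview of Our Techniques

**Approaches in prior works.** In random order, one can re-solve the problem at each arrival and try to accept the newcomer if it is in the current optimum [KRTV13, MSV23]. The analysis runs backward in time and needs the order to be random.

For fixed orders, [Sin26, ABH+26] maintain a reference configuration whose greedy basis contains all accepted elements. They update it in a way that preserves its distribution. An arrival can be accepted when the element it displaces from the basis was not accepted earlier.

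**Our approach.** We use both ideas. We simulate the random-order process on half of the sample, the *scouts*. Every other agent asks what it would receive if it were inserted at its position in that process. The answer depends only on the scouts and on the agent's own values, so changing one non-scout affects no other answer.

These candidates are valuable. We show that in each matroid they are also nearly feasible: their excess decays exponentially in $\lambda$. We activate a $\Theta(1/k)$ fraction of them and filter the active ones into a feasible set, which plays the role of the greedy basis.

**Main difficulty.** Exponential decay still leaves regions of density $\log k$ that we cannot afford to discard. As a result, a new element may displace order $\log k$ others in total. If each of them is protected by an independent fair coin, the new element can enter with probability only $k^{-O(1)}$.

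This is enough, provided the exponent is small. We only need to activate the element with probability $\Theta(1/k)$. So we can wait for the rare event that nothing blocks it, and activate it with correspondingly higher probability when that event occurs.

### 3.2 Reduction from Prophet Inequality to Filtering

Set $\gamma=1/(40000k)$. A *configuration* consists of the following independent data, whose joint law we call $\nu$:

- a *stored* vector $z_i\sim\mathcal D_i$ for each agent;
- a uniformly random assignment of *positions* $1,\dots,n$ to the agents, unrelated to the arrival order;
- for each agent, a *role*: scout, guard or player, with probabilities $1/2$, $1/4$, $1/4$;
- for each agent, a *seed* uniform in $[0,1]$, a *switch* that is on with probability $\gamma$, and a *mark* that is present with probability $1/2$.

The samples let us draw a configuration from $\nu$ before the first arrival. We write $z(S)$ for the total stored value of a set $S$.

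**Learning candidates.** Let $T_i$ consist of agent $i$ and all scouts at smaller positions. If the position of $i$ exceeds $n/2$, then $i$ *nominates* at most one element. It chooses $e\in E_i$ with probability $x^{T_i}_e$, using its seed and the stored values. Other agents nominate nothing.

Let $Y$ be the set of nominees of scouts, and let $C$ be the set of all other nominees. Within $C$, let $G$ be the nominees of guards, and let $R$ be the nominees of players whose switch is on.

The nominee of an agent is determined before its own role is revealed, if we reveal roles in order of position. Hence each element is equally likely to belong to $Y$ and to $C$.

**Lemma 3.2.** *For any fixed stored values, $\mathbf E[z(C)]\ge \mathrm{LP}/4$.*

*Proof.* Fix $t>n/2$. Condition on the roles and on the set of agents in the first $t$ positions, and let $T$ be the set of scouts among them. The agent at position $t$ is uniform among these $t$ agents. If it is a scout $i$, then $T_i=T$. So position $t$ contributes the element $e$ to $Y$ with probability
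$$x^T_e/t.\tag{2}$$
Each agent lies in $T$ with probability $t/(2n)$, so $\mathbf E[\mathrm{LP}(T)]\ge \frac t{2n}\mathrm{LP}$. Position $t$ therefore contributes at least $\mathrm{LP}/(2n)$ to $\mathbf E[z(Y)]=\mathbf E[z(C)]$. There are at least $n/2$ such positions. ∎

The next lemma says that the candidates are rarely crowded. Its proof is in Section 3.3.

**Lemma 3.3.** *Fix the stored values, a matroid $M_j$ and a set $W\subseteq U_j$. Let $N=\mathbf E|C\cap W|$. For every $\lambda\ge0$,*
$$\mathbf E[\operatorname{exc}_\lambda(C\cap W)]\le 30\exp(-\lambda/5)\,N.$$

**Filtering.** The filter computes a set $K\subseteq R$ from $G$, $R$ and the stored values of their elements.

Consider a player $i$ with nominee $e$. Let $K^{\rm on}$ and $K^{\rm off}$ be the outputs when its switch is on and off, with everything else fixed. Its *displaced set* is $X=K^{\rm off}\setminus K^{\rm on}$. Theorem 4.1 provides a filter with the following properties.

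- **(F1)** $K$ is always feasible, and $K^{\rm on}\setminus\{e\}\subseteq K^{\rm off}$.
- **(F2)** Under $\nu$, $\mathbf E[z(K)]\ge0.7\,\mathbf E[z(R)]$.
- **(F3)** Under $\nu$, condition on the stored values, positions, seeds and set of scouts, and on $i$ being a player with nominee $e$. Then $\mathbf E|X|\le20k\gamma\ln(1/\gamma)$.

**Acceptance rule.** Let $h=\lfloor\log_2(1/(2\gamma))\rfloor$. Then $h\ge\ln(1/\gamma)$ and $\gamma2^h\le1-\gamma$.

For a player $i$ and a vector $y$, let $e(y)$, $K^{\rm on}(y)$ and $X(y)$ be the nominee, output and displaced set that result from storing $y$ for $i$. The output $K^{\rm off}$ does not depend on $y$, because $i$ is neither a scout nor a guard. Call $y$ *admissible* if $e(y)$ exists, $e(y)\in K^{\rm on}(y)$ and $|X(y)|\le h$.

> **Algorithm 1.** Draw a configuration, storing the samples. When agent $i$ arrives with vector $v_i$, do nothing unless $i$ is a player. If it is, perform at most one of the following moves.
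>
> **Insertion.** Suppose $i$ is off, $v_i$ is admissible, and no owner of an element of $X(v_i)$ is marked. Then, with probability $\gamma2^{|X(v_i)|}/(1-\gamma)$, do the following. Store $v_i$, switch $i$ on, and redraw the marks of the owners of $X(v_i)$. Accept $e(v_i)$ if $i$ is marked.
>
> **Removal.** Suppose $i$ is on and its stored vector $z_i$ is admissible. Then unmark the owners of $X(z_i)$, store $v_i$, and switch $i$ off.

**Lemma 3.4.** *At all times, every accepted element lies in the current set $K$ and has a marked owner. In particular, the accepted set is feasible.*

*Proof.* An insertion removes from $K$ only the elements of $X(v_i)$, and changes only their owners' marks. These owners were unmarked, so none of these elements had been accepted. The newly accepted element, if any, lies in the new $K$ and has a marked owner.

By (F1), a removal takes out of $K$ only the nominee of $i$. It was not accepted, since $i$ has just arrived. The removal changes marks only for the owners of $X(z_i)$. Those elements were outside $K$, so they were not accepted either. ∎

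**Lemma 3.5.** *Before each arrival, the configuration has law $\nu$ and is independent of the arriving vector.*

*Proof.* Independence holds because the order is fixed. Suppose the configuration has law $\nu$ when $i$ arrives.

Let $\omega$ be the configuration without $z_i$, the switch of $i$ and the marks. Admissibility and displaced sets depend only on $\omega$ and on the vector being tested. Condition on $\omega$, and assume that $i$ is a player. The vectors $z_i$ and $v_i$ are i.i.d. We may therefore condition on two vectors, treated as distinct copies, and let a fair bit decide which is stored and which arrives. Both moves exchange the two vectors.

Let $b$ be one of the two vectors, assume it is admissible, and let $a$ be the other. Fix all marks except those of the owners of $X(b)$. Consider the following states:

- one state in which $i$ is off, $a$ is stored, and the owners of $X(b)$ are unmarked;
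- $2^{|X(b)|}$ states in which $i$ is on, $b$ is stored, and these owners have arbitrary marks.

For some $p$, the first state has probability $(1-\gamma)p$ and each of the others has probability $\gamma p$. Insertion sends mass
$$(1-\gamma)p\cdot\frac{\gamma2^{|X(b)|}}{1-\gamma}\cdot2^{-|X(b)|}=\gamma p$$
from the first state to each of the others. Removal sends mass $\gamma p$ back from each of them. These groups of states are disjoint, and no other state moves. Hence the law is preserved. ∎

*Proof of Theorem 3.1.* Feasibility is Lemma 3.4. Condition on $\omega$ and on $v_i$, where $i$ is a player and $v_i$ is admissible. By Lemma 3.5, an insertion occurs with probability
$$(1-\gamma)\cdot2^{-|X(v_i)|}\cdot\frac{\gamma2^{|X(v_i)|}}{1-\gamma}=\gamma.$$
Independently of this, $i$ is marked with probability $1/2$.

Let $K'$ be the set of elements of $K$ whose owner has a displaced set of size at most $h$. Under $\nu$, the nominee of a player lies in $K'$ exactly when its stored vector is admissible and its switch is on. The switch is on with probability $\gamma$, independently of admissibility. Summing over agents gives
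$$\mathbf E[\mathrm{ALG}]=\tfrac12\,\mathbf E_\nu[z(K')].$$

The displaced set of a player does not depend on its own switch. By (F3) and Markov's inequality,
$$\mathbf E[z(K\setminus K')]\le\frac{20k\gamma\ln(1/\gamma)}{h}\,\mathbf E[z(R)]\le\frac1{2000}\,\mathbf E[z(R)].$$
By Lemma 3.2, $\mathbf E[z(R)]=\frac\gamma2\mathbf E[z(C)]\ge\frac\gamma8\mathbf E[\mathrm{LP}]$. With (F2), we obtain
$$\mathbf E[\mathrm{ALG}]\ge\frac12\Big(0.7-\frac1{2000}\Big)\frac\gamma8\,\mathbf E[\mathrm{LP}]\ge\frac{10^{-6}}k\,\mathbf E[\mathrm{LP}].$$
The algorithm solves $O(n)$ linear programs and runs the filter $O(n)$ times, so it takes polynomial time. ∎

**Remark 3.6.** Against $\mathrm{LP}$, the order $1/k$ is optimal. Take a projective plane of order $q$, and delete one point and the lines through it. What remains is a $(q+1)$-partite hypergraph with $q^2$ pairwise intersecting edges and all degrees equal to $q$. With unit values, $\mathrm{LP}\ge q$, while every matching has at most one edge.

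### 3.3 Proof of Lemma 3.3

We control $Y$ by running the positions backward. We then compare $C$ with $Y$ by running them forward; this is a comparison of tangent sequences in the sense of [Hit88].

In both steps the crowded set is chosen in hindsight, so we need a bound for all sets at once. The following lemma adapts the experts argument of [BPS09]. It is proved in Appendix A.

**Lemma 3.7.** *Let $a_1,\dots,a_m$ be a sequence adapted to a filtration $(\mathcal F_s)$, where each $a_s$ is an element of a matroid or the symbol $\bot$. For every subset $F$ of the ground set, let $\xi_s(F)$ be bounded and $\mathcal F_s$-measurable, with $\mathbf E[\exp(\xi_s(F))\mid\mathcal F_{s-1}]\le1$. For $J\subseteq\{s:a_s\ne\bot\}$, put*
$$F_s(J)=\operatorname{span}\{a_u:u\in J,\ u<s\}.$$
*Then for every $\eta\ge0$,*
$$\mathbf E\Big[\max_J\Big(\sum_s\xi_s(F_s(J))-\eta|J|\Big)\Big]\le\exp(-\eta)\,\mathbf E\big|\{s:a_s\neq\bot\}\big|.$$

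In our applications, no element appears twice in the sequence. For a set $B$ of elements that appear, let $J_B$ be the set of steps at which an element of $B$ is not spanned by the earlier elements of $B$. Then $|J_B|=r(B)$, and every $F_s(J_B)$ lies in $\operatorname{span}(B)$. Each of the remaining $|B|-r(B)$ elements $a_s\in B$ lies in $F_s(J_B)$.

*Proof of Lemma 3.3.* Recall that $\mathbf E|Y\cap W|=N$. Fix $\eta\ge0$.

*The backward step.* Reveal all roles. Then reveal the agents at positions $t=n,n-1,\dots,\lfloor n/2\rfloor+1$, together with their seeds. At the step $s$ for position $t$, let $a_s$ be the nominee if it lies in $Y\cap W$, and $\bot$ otherwise.

By (2), the conditional probability that $a_s\in F$ is at most $x^T(F)/t\le r(F)/t$. Since $\exp(1)-1\le2$, the scores
$$\xi_s(F)=\mathbf 1[a_s\in F]-2r(F)/t$$
satisfy the hypothesis of Lemma 3.7. We have $\sum_{t>n/2}1/t\le1$. So for every $B\subseteq Y\cap W$,
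$$\sum_s\xi_s(F_s(J_B))\ge|B|-3r(B).$$
Lemma 3.7 now gives
$$\mathbf E[\operatorname{exc}_{3+\eta}(Y\cap W)]\le\exp(-\eta)N.\tag{3}$$

*The forward step.* Reveal all positions and seeds. Then reveal, in increasing order of position, whether each agent is a scout. Let $a_s$ be the nominee at position $s$ if it lies in $W$, and $\bot$ otherwise. It is known before the role at position $s$ is revealed. Define
$$\xi_s(F)=\begin{cases}\ln(3/2)&\text{if }a_s\in F\cap C,\\-\ln2&\text{if }a_s\in F\cap Y,\\0&\text{otherwise.}\end{cases}$$
The conditional mean of $\exp(\xi_s(F))$ is $1$. For $B\subseteq C\cap W$, inequality (1) gives
$$\sum_s\xi_s(F_s(J_B))\ge\ln\tfrac32\cdot\big(|B|-r(B)\big)-\ln2\cdot\big(\operatorname{exc}_{3+\eta}(Y\cap W)+(3+\eta)r(B)\big).$$

The expected number of steps with $a_s\ne\bot$ is $2N$. Apply Lemma 3.7 and (3), and divide by $\ln(3/2)$. Since
$$1+\frac{(3+\eta)\ln2+\eta}{\ln(3/2)}\le7+5\eta\qquad\text{and}\qquad\frac{2+\ln2}{\ln(3/2)}\le7,$$
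we obtain $\mathbf E[\operatorname{exc}_{7+5\eta}(C\cap W)]\le7\exp(-\eta)N$.

This proves the lemma for $\lambda\ge7$, because $7\exp(7/5)<30$. For $\lambda<7$, the trivial bound $N$ suffices. ∎

## 4 Filtering from a Single Sample

It remains to construct the filter. It is not an OCRS, since it preserves total value and promises nothing to individual elements. The logarithmic sample lower bound for OCRSs therefore does not apply.

**Theorem 4.1.** *There is a polynomial-time filter satisfying (F1), (F2) and (F3).*

### 4.1 Recap: Protected Elements

The obvious filter runs greedy on $R$ in each matroid. It fails (F3).

**Toy example.** Take a graph with a valuable edge $e$ whose endpoints are joined by very many disjoint two-edge paths of small value. Almost certainly some path lies entirely in $R$, so inserting $e$ displaces an edge. If this happens in all $k$ matroids, then $e$ displaces $k$ elements.

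The OCRS of [FSZ16] protects such an element by contracting it. It finds the elements that need protection by an adaptive process, and [FLT+24] implement that process with polylogarithmically many samples.

We detect the danger differently. After $R$ is contracted, many guards in the example become parallel to $e$. These are the guards whose partner on the path lies in $R$. So we protect whatever is densely spanned by guards *modulo $R$*. A matroid union expresses this test in one step.

### 4.2 Selecting Protected Elements with Matroid Union

Let $s^*$ be the least power of two with $s^*\ge5\ln(1/\gamma)$. Put $\Lambda=2s^*$, so that $\Lambda<20\ln(1/\gamma)$. Rank the elements by decreasing stored value, breaking ties by a fixed order.

Fix a matroid $M=M_j$ on $U=U_j$. Replace each element $f\in U$ by parallel copies $(f,1),\dots,(f,\Lambda)$, and let $\widehat M$ be the $\Lambda$-fold union of the resulting matroid. Write $\hat r$ for its rank function. For $A\subseteq U$, define
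$$H(A)=\big((G\cap A)\times\{1\}\big)\cup\big((R\cap A)\times[\Lambda]\big).$$
Thus an element of $G$ is counted once, and an element of $R$ is counted $\Lambda$ times.

Let $H_f=H(A)$, where $A$ is the set of elements of $U$ ranked above $f$. Call $f$ *free in $M$* if $(f,1)$ is not spanned by $H_f$ in $\widehat M$.

> **Algorithm 2.** Output the set $K$ of all $f\in R$ that are free in every matroid containing $f$.

Matroid union makes this a polynomial-time algorithm.

**Lemma 4.2.** *Algorithm 2 satisfies (F1).*

*Proof.* Suppose $f$ is spanned in $M$ by the set $A$ of higher-ranked elements of $R\cap U$. Then $A\times[\Lambda]$ has rank $\Lambda r(A)$ in $\widehat M$. Adding $(f,1)$ leaves the rank at most $\Lambda r(A\cup\{f\})=\Lambda r(A)$. So $f$ is not free.

It follows that $K\cap U$ is independent in $M$. Each agent has at most one nominee, so $K$ is feasible. Finally, adding an element to $R$ only enlarges the sets $H_f$, so it cannot make another element free. ∎

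### 4.3 Bounding Displacement

We use a deferred-decision argument, as in [KP09]. Condition on the stored values, positions, seeds and set of scouts, so that $C$ is fixed. Each $f\in C$ then independently belongs to $G$ with probability $1/2$ and to $R$ with probability $\gamma/2$. This gives the following.

**Observation 4.3.** *Call some elements of $C\cap U$ special, where the status of $f$ depends only on $H_f$. Then the expected number of special elements in $R$ is $\gamma$ times the expected number in $G$.*

**Lemma 4.4.** *Algorithm 2 satisfies (F3).*

*Proof.* Let $e$ be the nominee of player $i$, and form all sets $H_f$ with $i$ switched off. Observation 4.3 still applies to $C\setminus\{e\}$.

Fix a matroid $M$ containing $e$, and put $L=\{e\}\times[\Lambda]$. Call $f\in(C\cap U)\setminus\{e\}$ *critical* if $(f,1)$ is spanned in $\widehat M$ by $H_f\cup L$ but not by $H_f$. Every displaced element lies in $R$ and is critical in some matroid containing $e$.

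Scan the elements in ranked order and track the quantity
$$\hat r(H_f\cup L)-\hat r(H_f).$$
It lies between $0$ and $\Lambda$, and by submodularity it never increases. It drops by one whenever we pass a critical element of $G$. Hence $G$ has at most $\Lambda$ critical elements.

By Observation 4.3, $R$ has at most $\gamma\Lambda$ critical elements in expectation. Summing over the matroids containing $e$ gives $\mathbf E|X|\le k\gamma\Lambda\le20k\gamma\ln(1/\gamma)$. ∎

### 4.4 Proof of Theorem 4.1

Only (F2) remains. Fix the stored values, a matroid $M$ on $U$, and a threshold $\tau\ge0$. Let
$$W=\{f\in U:z_f>\tau\},\qquad N=\mathbf E|C\cap W|.$$
We write $C_W,G_W,R_W$ for the intersections with $W$. Every element of $U$ ranked above an element of $W$ also lies in $W$.

**Lemma 4.5.** *The expected number of elements of $R_W$ that are not free in $M$ is at most $6000\gamma^2N$.*

*Proof.* Assume $N>0$, and let $b$ be the number of elements of $G_W$ that are not free. By Observation 4.3, it suffices to show that $\mathbf E[b]\le6000\gamma N$.

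*Step 1: a packing bound.* Let $B_1,\dots,B_\Lambda$ be disjoint independent subsets of $G_W$, possibly empty, to be chosen below.

Build $H(W)$ in ranked order. An element of $G_W$ raises the rank exactly when it is free. An element of $R_W$ raises it by at most $\Lambda$. Thus
$$\hat r(H(W))\le|G_W|-b+\Lambda|R_W|.$$
On the other hand, the $\Lambda$ sets $(B_\ell\times\{1\})\cup(R_W\times\{\ell\})$ are disjoint subsets of $H(W)$. Taking a basis of each gives
$$\hat r(H(W))\ge\sum_\ell r(B_\ell\cup R_W).$$
Combining the two bounds,
$$b\le\Big|G_W\setminus\bigcup_\ell B_\ell\Big|+\sum_\ell d_\ell,\qquad\text{where } d_\ell=|B_\ell|+|R_W|-r(B_\ell\cup R_W).\tag{4}$$

*Step 2: choosing the sets.* Choose nested sets $A_1\subseteq A_2\subseteq A_4\subseteq\dots\subseteq A_{s^*}$, where $A_s$ is a basis of $G_W$ in the $s$-fold union of $M$. This is possible because $A_s$ is independent in the $2s$-fold union. Make all choices as functions of $G_W$ alone. By the matroid union theorem and Lemma 3.3,
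$$\mathbf E|G_W\setminus A_s|=\mathbf E[\operatorname{exc}_s(G_W)]\le30\exp(-s/5)N.$$

Take $A_1$ as one of the sets $B_\ell$. For $s=1,2,4,\dots,s^*/2$, split $A_{2s}\setminus A_s$ into $2s$ independent sets. This gives $\Lambda-1$ sets, and we let the last one be empty.

Their union is $A_{s^*}$, so the first term of (4) has expectation at most $30\gamma N$. With $\beta_\ell=\mathbf E|B_\ell|/N$, we also have
$$\sum_\ell\sqrt{\beta_\ell}\le1+\sum_{s=1,2,4,\dots}2s\sqrt{30}\,\exp(-s/10)<150.\tag{5}$$

*Step 3: bounding $d_\ell$.* Let $Z\subseteq U$ be any random set with $\mathbf E|Z|\le\beta N$, where $\beta>0$. We claim that
$$\mathbf E|C_W\cap\operatorname{span}(Z)|\le34\sqrt\beta\,N.\tag{6}$$
This is trivial for $\beta>1$. Otherwise, apply (1) and Lemma 3.3 with $\lambda=5\ln(1/\beta)$. The left side is at most $\big(30\beta+5\beta\ln(1/\beta)\big)N\le34\sqrt\beta N$.

The quantity $d_\ell$ counts the elements $f\in R_W$ that are spanned by $B_\ell$ together with the higher-ranked elements of $R_W$. This spanning event does not depend on the switch of the owner of $f$. Moreover, $\mathbf E|R_W|\le\gamma N$. Hence, by (6),
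$$\mathbf E[d_\ell]\le\gamma\,\mathbf E\big|C_W\cap\operatorname{span}(B_\ell\cup R_W)\big|\le34\gamma\big(\sqrt{\beta_\ell}+\sqrt\gamma\big)N.$$

Finally, $\Lambda\sqrt\gamma\le20\sqrt\gamma\ln(1/\gamma)<15$. Substituting into (4) and using (5),
$$\mathbf E[b]\le30\gamma N+34(150+15)\gamma N\le6000\gamma N.\qquad∎$$

*Proof of Theorem 4.1.* Properties (F1) and (F3) are Lemmas 4.2 and 4.4.

Every element of $R\setminus K$ fails to be free in some matroid containing it. Integrate Lemma 4.5 over $\tau$, sum over the matroids, and average over the stored values. Each element lies in at most $k$ matroids, so
$$\mathbf E[z(R\setminus K)]\le6000k\gamma^2\,\mathbf E[z(C)]=12000k\gamma\,\mathbf E[z(R)]=0.3\,\mathbf E[z(R)].$$
This is (F2). ∎

## References

- [ABH+26] H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869.
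- [AKW14] P. Azar, R. Kleinberg, S. M. Weinberg. Prophet inequalities with limited information. SODA 2014.
- [BPS09] S. Ben-David, D. Pál, S. Shalev-Shwartz. Agnostic online learning. COLT 2009.
- [CCF+22] J. Correa, A. Cristi, A. Fielbaum, T. Pollner, S. M. Weinberg. Optimal item pricing in online combinatorial auctions. IPCO 2022.
- [CD26] S. Chawla, T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685.
- [CDF+22] C. Caramanis et al. Single-sample prophet inequalities via greedy-ordered selection. SODA 2022.
- [CHMS10] S. Chawla, J. Hartline, D. Malec, B. Sivan. Multi-parameter mechanism design and sequential posted pricing. STOC 2010.
- [DKL+24] P. Dütting, T. Kesselheim, B. Lucier, R. Reiffenhäuser, S. Singla. Online combinatorial allocations and auctions with few samples. FOCS 2024.
- [DLN26] S. Dughmi, V. Livanos, P. Nuti. Optimal contention resolution from samples. arXiv:2611.08673.
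- [FLT+24] H. Fu, P. Lu, Z. G. Tang, H. Wu, J. Wu, Q. Zhang. Sample-based matroid prophet inequalities. EC 2024.
- [FPT26] D. Fotakis, C. Platanos, T. Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696.
- [FSZ16] M. Feldman, O. Svensson, R. Zenklusen. Online contention resolution schemes. SODA 2016.
- [FSZ22] M. Feldman, O. Svensson, R. Zenklusen. A framework for the secretary problem on the intersection of matroids. SIAM J. Comput., 2022.
- [FSZ26] M. Feldman, O. Svensson, R. Zenklusen. Nearly tight sample complexity for matroid online contention resolution. SODA 2026.
- [Hit88] P. Hitczenko. Comparison of moments for tangent sequences of random variables. Probab. Theory Related Fields, 1988.
- [KNR22] H. Kaplan, D. Naori, D. Raz. Online weighted matching with a sample. SODA 2022.
- [KP09] N. Korula, M. Pál. Algorithms for secretary problems on graphs and hypergraphs. ICALP 2009.
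- [KRTV13] T. Kesselheim, K. Radke, A. Tönnis, B. Vöcking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. ESA 2013.
- [KS77] U. Krengel, L. Sucheston. Semiamarts and finite values. Bull. Amer. Math. Soc., 1977.
- [KW12] R. Kleinberg, S. M. Weinberg. Matroid prophet inequalities. STOC 2012.
- [MNV26] C. MacRury, P. Nuti, J. Vondrák. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939.
- [MSV23] J. Marinkovic, J. A. Soto, V. Verdugo. Online combinatorial assignment in independence systems. arXiv:2311.00890.
- [Ope26] OpenAI. One sample suffices for matroid prophet inequalities against an almighty adversary. Preprint, 2026.
- [RWW20] A. Rubinstein, J. Z. Wang, S. M. Weinberg. Optimal single-choice prophet inequalities from samples. ITCS 2020.
- [Sch03] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency.* Springer, 2003.
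- [Sin26] S. Singla. The matroid secretary conjecture is true. arXiv:2609.14555.

## A Missing Proofs from Section 3

*Proof of Lemma 3.7.* Let $I_s=\{u\le s:a_u\ne\bot\}$. For $J\subseteq I_s$, define
$$w_s(J)=\exp\Big(\sum_{u\le s}\xi_u(F_u(J))-\eta|J|\Big),\qquad \Psi_s=\sum_{J\subseteq I_s}w_s(J).$$
Then $\Psi_0=1$. Whether $s\in J$ does not affect $F_u(J)$ for any $u\le s$. Therefore
$$\Psi_s=\big(1+\exp(-\eta)\mathbf 1[a_s\ne\bot]\big)\sum_{J\subseteq I_{s-1}}w_{s-1}(J)\exp\big(\xi_s(F_s(J))\big).$$

The index set $I_{s-1}$, the weights $w_{s-1}(J)$ and the sets $F_s(J)$ are all $\mathcal F_{s-1}$-measurable. So the last sum has conditional expectation at most $\Psi_{s-1}$. Jensen's inequality and $\ln(1+y)\le y$ give
$$\mathbf E[\ln\Psi_s]\le\mathbf E[\ln\Psi_{s-1}]+\exp(-\eta)\Pr[a_s\ne\bot].$$
Summing over $s$ and using $\ln\Psi_m\ge\max_J\ln w_m(J)$ proves the lemma. ∎
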